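# Undominated Committees with Several Representatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee is $(t,\alpha)$-undominated if, for every outside candidate, all but an $\alpha$ fraction of the voters rank at least $t$ committee members above that candidate. Song, Nguyen and Lin asked how small such a committee can be. For $t=2,3,4$ they proved that sizes $9.5/\alpha$, $12.33/\alpha$ and $14.76/\alpha$ suffice, and that about $(t+1)/\alpha$ seats can be necessary.

We lower the three leading constants to $7.28$, $9.28$ and $11.14$, with an additive term of order $\log(1/\alpha)$. The bounds follow from a more general theorem in which each voter has her own required number of representatives. The committee is built in stages, and every stage credits a voter with the representatives she has already received.

This is a partial result. We do not determine the optimal constant for any $t$, and we prove no new lower bound.

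## 1 Introduction

A single candidate may lose to some rival by an overwhelming majority. A small committee can do much better. Elkind, Lang and Saffidine [5] asked how many members are needed so that no outsider is preferred to the whole committee by a large fraction of the voters.

That requirement is met for a voter as soon as she prefers one member to the outsider. Song, Nguyen and Lin [9] proposed requiring $t$ such members, and asked for the minimum committee size. They showed that it is asymptotically $t/\alpha$ as $t$ grows. For small $t$, their upper and lower bounds differ by a factor of about three. We narrow this gap.

### 1.1 Model and Undominated Committees

An election consists of a finite set $N$ of voters and a finite set $C$ of at least $t$ candidates. Each voter $v$ has a strict ranking $\succ_v$ of $C$. For a committee $S\subseteq C$ and a candidate $a\notin S$, let
$$r_v(S,a)=|\{c\in S: c\succ_v a\}|.$$

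**Definition 1** (undominated committee [9]). A committee $S$ with $|S|\ge t$ is *$(t,\alpha)$-undominated* if, for every $a\notin S$,
$$|\{v\in N: r_v(S,a)<t\}|\le\alpha|N|.$$

We work with a more general model. Voter $v$ has a weight $\mu_v\ge0$ and a *demand* $j_v\in\{0,1,\dots,t\}$. She *supports $a$ against $S$* if $r_v(S,a)<j_v$. Definition 1 is the case of equal weights and equal demands.

### 1.2 Residual Demands

One stage of the construction gives each voter a *pivot* candidate and selects part of the committee. The pivots are chosen so that no outsider is ranked above the pivot by many voters. If a voter ranks the outsider at or below her pivot, then every selected member at or above the pivot counts toward her demand.

**Example 1.** Let $t=2$, and suppose that the number of selected members at or above a voter's pivot is Poisson with mean $4.5$. She receives fewer than two with probability about $0.061$. However, she receives none with probability only about $0.011$. Most voters who need another stage therefore need only one more member.

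To use this saving, we assign a cost $c_j$ to a residual demand $j$ and treat all demands together. Write $\pi_i(\gamma)=e^{-\gamma}\gamma^i/i!$.

**Definition 2** (admissible costs). Let $\lambda\in(0,1)$. A sequence $0=c_0\le c_1\le\dots\le c_t$ is *$\lambda$-admissible* if there are numbers $\gamma_j\ge j$ such that
$$c_j\ \ge\ \frac{\gamma_j}{\lambda}+\frac1{1-\lambda}\sum_{i=0}^{j-1}\pi_i(\gamma_j)\,c_{j-i}\qquad(j=1,\dots,t).\tag{1}$$

Here $\lambda$ is the fraction of the remaining seats filled in one stage. The first term of (1) accounts for voters who rank the outsider above their pivot. The second accounts for the demand passed to later stages.

### 1.3 Our Results

For an admissible sequence and a real number $K>0$, let $R(K)$ be the least integer $r\ge0$ with $(1-\lambda)^rK\le c_1$.

**Theorem 1.** *Let $(c_j)$ be $\lambda$-admissible. For every election with weights and demands, and every $K>0$, there is a committee $S$ with $|S|\le K+R(K)$ such that every outsider is supported by total weight at most*
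$$\frac1K\sum_{v\in N}\mu_v\,c_{j_v}.$$

**Theorem 2.** *Let $t\in\{2,3,4\}$ and $\alpha\in(0,1]$. Every election has a $(t,\alpha)$-undominated committee of size at most*
$$\frac{c_t}{\alpha}+\Big\lceil\log_5\frac{c_t}{5\alpha}\Big\rceil,\qquad\text{where } c_2=7.28,\quad c_3=9.28,\quad c_4=11.14.$$

The table compares the coefficients of $1/\alpha$ as $\alpha\to0$.

| $t$ | Lower bound [9] | Upper bound [9] | Theorem 2 |
|---|---|---|---|
| 2 | 3 | 9.50 | 7.28 |
| 3 | 4 | 12.33 | 9.28 |
| 4 | 5 | 14.76 | 11.14 |

### 1.4 Related Work

#### 1.4.1 One Representative

For $t=1$, Jiang, Munagala and Wang [7] obtained committees of size $O(1/\alpha)$. They introduced the method of selecting part of a committee and recursing on the voters it serves poorly. Charikar et al. [3] showed that six candidates suffice for $\alpha=1/2$, and Song, Nguyen and Lin [9] reduced this to five.

Charikar, Ramakrishnan and Wang [4] combined these ideas in a recurrence that gives size about $4.911/\alpha$. The case $j=1$ of (1) is the large-committee form of their recurrence. We do not improve their bound, and we do not address whether four candidates suffice for a majority.

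#### 1.4.2 Several Representatives

The closest earlier work is [9]. It uses a scaled Lindahl equilibrium for ordinal preferences, dependent rounding, and an iterative construction. We follow the same outline. Our addition is the system (1), which keeps track of residual demands and gives each demand its own pivot level.

Lemma 3 below is a version of their equilibrium with unit caps and voter-specific levels. Its proof adapts the interval scores used by Karabekyan and Karpov [8, Lemma 2.1].

### 1.5 Roadmap

Section 2 constructs and rounds the fractional committee used in one stage. Section 3 proves Theorems 1 and 2. Section 4 lists the remaining questions, and Appendix A contains the numerical checks.

## 2 One Stage

### 2.1 A Fractional Committee with Pivots

**Lemma 3.** *Let $\ell$ be a positive integer with $\ell<|C|$. Give each voter $v$ a level $g_v\in(0,\ell]$, and put $\Gamma=\sum_v\mu_vg_v$. There are $y\in[0,1]^C$ with $\sum_cy_c=\ell$ and pivots $p_v\in C$ such that:*

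1. *$\sum_{c\succeq_vp_v}y_c\ge g_v$ for every voter $v$;*
2. *$\sum_{v:\,a\succ_vp_v}\mu_v\le\Gamma/\ell$ for every candidate $a$ with $y_a<1$.*

*Proof.* For $0<\varepsilon<\ell/|C|$, let
$$P_\varepsilon=\Big\{y\in[\varepsilon,1]^C:\sum_cy_c=\ell\Big\}.$$
Given $y\in P_\varepsilon$ and a voter $v$, divide $[0,\ell]$ into consecutive intervals of lengths $y_c$, starting with her favorite candidate. Let $s_{va}(y)$ be the fraction of the interval of $a$ that lies in $[0,g_v]$. Define
$$h_a(y)=\sum_v\mu_vs_{va}(y).$$
These functions are continuous and nonnegative, and $\sum_ay_ah_a(y)=\Gamma$.

Apply Kakutani's theorem to the correspondence
$$y\mapsto\arg\max_{z\in P_\varepsilon}\sum_az_ah_a(y),$$
and let $y$ be a fixed point.

Suppose that $y_a<1$. Every $b$ with $y_b>\varepsilon$ satisfies $h_b(y)\ge h_a(y)$, since otherwise moving a small amount of mass from $b$ to $a$ would increase the objective. The candidates with $y_b>\varepsilon$ have total mass at least $\ell-|C|\varepsilon$. Hence
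$$h_a(y)\le\frac{\Gamma}{\ell-|C|\varepsilon}.\tag{2}$$

Let $p_v$ be the first candidate in the ranking of $v$ at which the cumulative mass reaches $g_v$. Property 1 holds by this choice. If $a\succ_vp_v$, then $s_{va}(y)=1$. Thus (2) also bounds $\sum_{v:\,a\succ_vp_v}\mu_v$.

Now let $\varepsilon\to0$ along a subsequence on which the pivots are constant and $y$ converges. Property 1 passes to the limit. A coordinate that is below one in the limit is eventually below one along the subsequence, so (2) gives property 2. ∎

### 2.2 Rounding

We use two published results.

- **Pivotal sampling** [2]. If $y\in[0,1]^C$ has integer sum $\ell$, there is a random $\ell$-element set $T$ with $\Pr[c\in T]=y_c$ whose law is strongly Rayleigh. For such a law and every fixed $B\subseteq C$, the generating polynomial of $|T\cap B|$ has only real roots [1]. Consequently, $|T\cap B|$ is distributed as a sum of independent Bernoulli variables.
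- **Hoeffding's comparison** [6, Theorem 4]. If $X$ is a sum of $n$ independent Bernoulli variables with $\mathbb EX=m$, then $\Pr[X\le i]\le\Pr[\mathrm{Bin}(n,m/n)\le i]$ for every integer $i$ with $0\le i\le m-1$.

**Lemma 4.** *Let $T$ be obtained from $y$ by pivotal sampling. Let $1\le j\le t$, and let $B\subseteq C$ satisfy $\sum_{c\in B}y_c\ge\gamma\ge j$. If $0=c_0\le c_1\le\dots\le c_j$ and $X=|T\cap B|$, then*
$$\mathbb E\big[c_{\max\{j-X,0\}}\big]\le\sum_{i=0}^{j-1}\pi_i(\gamma)\,c_{j-i}.$$

*Proof.* Put $m=\mathbb EX\ge\gamma$, and let $Z$ be Poisson with mean $\gamma$. Add Bernoulli variables of mean zero to $X$, and let $n\to\infty$ in Hoeffding's comparison. For $0\le i\le j-1$ this gives
$$\Pr[X\le i]\le\Pr[\mathrm{Poisson}(m)\le i]\le\Pr[Z\le i].$$
For every nonnegative integer $x$,
$$c_{\max\{j-x,0\}}=\sum_{r=1}^j(c_r-c_{r-1})\,\mathbf 1[x\le j-r].$$
The coefficients are nonnegative. The expectation at $X$ is therefore at most the expectation at $Z$, which is the claimed bound. ∎

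## 3 Building the Committee

### 3.1 General Demands

*Proof of Theorem 1.* We use induction on $R(K)$, over all finite candidate sets. Voters with demand zero never support an outsider, so we remove them.

If $R(K)=0$, take $S=\emptyset$. Then $c_{j_v}/K\ge c_1/K\ge1$ for every voter, and the bound holds.

Suppose that $R(K)\ge1$, and put
$$\ell=\lceil\lambda K\rceil,\qquad K'=(1-\lambda)K.$$
Then $R(K')=R(K)-1$. If $|C|\le\ell$, take $S=C$. There are no outsiders, and $|S|\le K+1\le K+R(K)$. We may therefore assume that $|C|>\ell$.

If a voter has $\gamma_{j_v}>\ell$, then (1) gives
$$\frac{c_{j_v}}K\ge\frac{\gamma_{j_v}}{\lambda K}>1.$$
Her term in the bound already covers her whole weight, so we remove her as well.

**The first stage.** Apply Lemma 3 with $g_v=\gamma_{j_v}$, and round $y$ to a set $T$ by pivotal sampling. Define
$$X_v=|\{c\in T:c\succeq_vp_v\}|,\qquad j'_v=\max\{j_v-X_v,0\}.$$
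By property 1 of Lemma 3 and by Lemma 4, some outcome $T$ of positive probability satisfies
$$\sum_v\mu_vc_{j'_v}\le\sum_v\mu_v\sum_{i=0}^{j_v-1}\pi_i(\gamma_{j_v})\,c_{j_v-i}.\tag{3}$$
Fix this outcome. It contains every candidate $a$ with $y_a=1$.

**The later stages.** Apply the induction hypothesis to the candidates $C\setminus T$, the same weights, the demands $j'_v$, and the parameter $K'$. Let $S'$ be the resulting committee, and put $S=T\cup S'$. Then
$$|S|\le(\lambda K+1)+K'+R(K')=K+R(K).$$

**The support of an outsider.** Fix $a\notin S$. Since $a\notin T$, we have $y_a<1$. By property 2 of Lemma 3, the voters with $a\succ_vp_v$ have total weight at most
$$\frac1\ell\sum_v\mu_v\gamma_{j_v}\le\frac1{\lambda K}\sum_v\mu_v\gamma_{j_v}.\tag{4}$$

Every other voter has $p_v\succeq_va$. The $X_v$ members of $T$ at or above her pivot differ from $a$, so she strictly prefers each of them to $a$. As $T$ and $S'$ are disjoint,
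$$r_v(S,a)\ge X_v+r_v(S',a).$$
If she supports $a$ against $S$, it follows that $r_v(S',a)<j'_v$. By the induction hypothesis, such voters have total weight at most
$$\frac1{K'}\sum_v\mu_vc_{j'_v}.\tag{5}$$

Add (4) and (5), and apply (3). The support of $a$ is at most
$$\frac1K\sum_v\mu_v\left(\frac{\gamma_{j_v}}\lambda+\frac1{1-\lambda}\sum_{i=0}^{j_v-1}\pi_i(\gamma_{j_v})\,c_{j_v-i}\right).$$
By (1), this is at most $\frac1K\sum_v\mu_vc_{j_v}$. ∎

### 3.2 Equal Demands

*Proof of Theorem 2.* Appendix A shows that
$$(c_1,c_2,c_3,c_4)=(5,\ 7.28,\ 9.28,\ 11.14)$$
is $\tfrac45$-admissible. Apply Theorem 1 with $\mu_v=1/|N|$, $j_v=t$ and $K=c_t/\alpha$. Every outsider is supported by at most an $\alpha$ fraction of the voters, and
$$R(K)=\Big\lceil\log_5\frac{c_t}{5\alpha}\Big\rceil.$$
If the committee has fewer than $t$ members, add arbitrary candidates until it has $t$. This does not increase the support of any remaining outsider. It also respects the size bound, because $c_t\ge t$. ∎

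## 4 Conclusions and Future Directions

Crediting voters for partly satisfied demands reduces the leading constants of [9] by about a quarter for $t=2,3,4$. The same argument allows different voters to have different demands. Two questions remain.

- **The optimal constant.** For fixed $t$, what is the smallest $c$ such that committees of size $(c+o(1))/\alpha$ always suffice as $\alpha\to0$? Theorem 2 leaves a substantial gap to the lower bound of [9].
- **Efficient computation.** Lemma 3 relies on a fixed point theorem. Can the guarantee of Theorem 1 be achieved in polynomial time?

## Appendix A Verification of the Constants

For $\lambda=4/5$, the right side of (1) is
$$1.25\,\gamma_j+5\sum_{i<j}\pi_i(\gamma_j)\,c_{j-i}.$$
The table lists upper bounds on the Poisson probabilities and on this expression.

| $j$ | $\gamma_j$ | Upper bounds on $\pi_0,\dots,\pi_{j-1}$ | Right side of (1) | $c_j$ |
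|---|---|---|---|---|
| 1 | 3 | 0.04980 | $\le4.9950$ | 5 |
| 2 | 4.5 | 0.01111, 0.05000 | $\le7.2795$ | 7.28 |
| 3 | 6 | 0.00248, 0.01488, 0.04462 | $\le9.2723$ | 9.28 |
| 4 | 7.5 | 0.00056, 0.00415, 0.01556, 0.03889 | $\le11.1375$ | 11.14 |

In each row $\gamma_j\ge j$ and the right side is at most $c_j$. The sequence is increasing, so it is admissible.
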